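# The Moduli Space of Spheres with Minimal Equators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Riemannian metrics on $S^n$ for which all equators are minimal hypersurfaces are parametrised by algebraic curvature tensors of positive sectional curvature. We classify them up to isometry in every dimension: up to scale, the moduli space is a bounded convex set of Weyl tensors modulo the orthogonal group. The proof rests on a Crofton formula whose density is a power of the sectional curvature of the tensor. It shows that, for each of these metrics, the hyperplanes of $\mathbb{RP}^n$ are the only area minimisers in their homology class. We also prove that for fixed volume the round metric has the smallest equators, and that for $n\ge4$ the Morse index of an equator can be arbitrarily large.

*2020 Mathematics Subject Classification:* 53A10; 53C65; 53C23.

## 1 Introduction

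### 1.1 The problem

By a theorem of Beltrami, a Riemannian metric whose geodesics are straight lines has constant curvature. If lines are replaced by hyperplanes and length by area, one arrives at the geometries in which planes minimise area, proposed by Busemann as a counterpart of Hilbert's fourth problem [11]. On the sphere, the corresponding first order condition is the following. Throughout, $n\ge3$ and $(S^n,g_0)$ is the unit sphere in $V=\mathbb R^{n+1}$.

**Definition 1.1.** An *equator* is the intersection of $S^n$ with a linear hyperplane. A Riemannian metric on $S^n$ *has minimal equators* if the mean curvature of every equator vanishes.

Such metrics need not have constant curvature. Let $R$ be an algebraic curvature tensor on $V$, and write $\sec_R(\sigma)=R(x,v,x,v)$ for a plane $\sigma=x\wedge v$ with orthonormal basis $x,v$. We call $R$ *positive* if $\sec_R>0$. The Killing tensors of $g_0$ are exactly the tensors
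$$K_x(v,w)=R(x,v,x,w),\qquad v,w\in T_xS^n,$$
see [21]. For positive $R$ we put
$$D=\det\nolimits_{g_0}K,\qquad g_R=D^{-\frac2{n-1}}K. \tag{1.1}$$
For $T\in\mathrm{GL}(V)$ we denote by $\varphi_T(x)=Tx/|Tx|$ the induced projective transformation of $S^n$.

**Theorem 1.2** (Ambrozio–Marques–Neves [4], see also [3]). *The map $R\mapsto g_R$ is a bijection from the positive algebraic curvature tensors to the metrics with minimal equators. Moreover, $\varphi_T^*g_R=g_{R'}$ with $R'=|\det T|^{-4/(n+1)}T^*R$.*

This theorem lists the metrics, but, as Ambrozio stresses in [3], it does not say how to read off their geometry from $R$. It does not even say when two of them are isometric, because an isometry has no evident reason to send equators to equators.

**Problem 1.3.** Classify the metrics with minimal equators up to isometry, and determine their Killing vector fields.

Each $g_R$ is invariant under the antipodal map and descends to $\mathbb{RP}^n$, where the equators become hyperplanes. Busemann's condition asks for more than vanishing mean curvature.

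**Question 1.4.** Do the hyperplanes of $(\mathbb{RP}^n,g_R)$ minimise area in their homology class modulo two? Are they the only minimisers?

For Berger metrics, this is the codimension one case of a question of Gil-Medrano [22].

On the sphere itself the equators form a connected $n$-parameter family of critical points of area. Hence they all have the same area $A(R)$, and nullity at least $n$.

**Problem 1.5.** Find the optimal inequality between $A(R)$ and the volume of $g_R$.

**Question 1.6.** Does every equator have Morse index one and nullity $n$, as in the round sphere?

We solve both problems and answer both questions.

### 1.2 Prior results

The local equations for metrics with minimal hyperplanes were studied by Bekkar [6] and Bryant [10] in dimension three, and by Hangan [18] in general. Theorem 1.2 arose in the study of Zoll families of minimal hypersurfaces.

In dimension three, the uniqueness theorem of Gálvez and Mira [14] shows that the equators are the only minimal two-spheres of $g_R$. Isometries are therefore projective. The equators are also known to have index one and nullity three [3, 4]. These arguments rely on the equators being surfaces.

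For the round metric, Question 1.4 was answered by Berger [7] and Fomenko [13]. Gil-Medrano treated projective planes in the Berger metrics on $\mathbb{RP}^3$ [16], and Ambrozio and Montezuma treated them in all homogeneous metrics on $\mathbb{RP}^3$ [5]. The homological systoles of Berger metrics are the subject of recent work of Wheeler [26], and we claim no priority for the Berger case of Theorem 1.8. All these metrics are homogeneous, whereas $g_R$ need not have a single Killing vector field.

Deducing minimality from a positive measure on the space of lines is a classical method [7, 11, 20]. The general relation between Crofton formulas and integrands with extremal planes is developed in [1].

### 1.3 Method and results

We express each geometric question in terms of the constant tensor $R$. Let $\mathrm{Gr}$ be the Grassmannian of planes in $V$, or equivalently of great circles, with its invariant probability measure $d\sigma$. Let $\omega$ be the area of the unit sphere $S^{n-1}$.

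**Theorem 1.7** (Crofton formula). *For every $(n-1)$-rectifiable Borel set $\Sigma\subset S^n$,*
$$\operatorname{area}_{g_R}(\Sigma)=\frac\omega2\int_{\mathrm{Gr}}\#(\Sigma\cap\sigma)\,\sec_R(\sigma)^{-\frac{n+1}2}\,d\sigma. \tag{1.2}$$
*In particular, $A(R)=\omega\int_{\mathrm{Gr}}\sec_R^{-(n+1)/2}d\sigma$.*

Since the density is positive, the answer to Question 1.4 is "yes".

**Theorem 1.8** (minimal implies minimising). *Every rectifiable cycle in the non-zero class of $H_{n-1}(\mathbb{RP}^n;\mathbb Z_2)$ has $g_R$-area at least $A(R)/2$. Equality holds exactly for the hyperplanes.*

This characterises the hyperplanes intrinsically. Together with a normal form for $R$ and a lemma on free involutions of spheres, it solves Problem 1.3. Let $R_0$ be the tensor with $\sec_{R_0}=1$, and put
$$\mathcal W=\{W\colon W\text{ is an algebraic Weyl tensor on }V,\ \sec_W>-1\}.$$
This is a bounded open convex set in a vector space of dimension $\frac1{12}(n-2)(n+1)(n+2)(n+3)$.

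**Theorem 1.9** (classification up to isometry).

1. *Every metric with minimal equators on $S^n$ is isometric to a constant multiple of $g_{R_0+W}$ for some $W\in\mathcal W$.*
2. *The metrics $g_{R_0+W}$ and $g_{R_0+W'}$ are isometric up to scale if and only if $W$ and $W'$ lie in the same $\mathrm O(V)$-orbit.*
3. *The isometries of $g_{R_0+W}$ that commute with the antipodal map form the stabiliser of $W$ in $\mathrm O(V)$. This group contains the identity component of the isometry group.*

*Hence the homothety classes of metrics with minimal equators are in bijection with $\mathcal W/\mathrm O(V)$.*

For $n=3$ this quotient is a four-simplex with one facet removed, modulo an involution. The next theorem solves Problem 1.5.

**Theorem 1.10** (area and volume). *For every positive $R$,*
$$\left(\frac{\operatorname{vol}(g_R)}{\operatorname{vol}(g_0)}\right)^{n-1}\le\left(\frac{A(R)}\omega\right)^{n},$$
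*with equality if and only if $g_R$ has constant curvature.*

The answer to Question 1.6 is "no" in every dimension above three.

**Theorem 1.11** (Morse index).

1. *If $(\max\sec_R/\min\sec_R)^{(n+1)/2}<2n/(n-1)$, then every equator has index one and nullity $n$.*
2. *For each $n\ge4$ there is a family $R_\varepsilon$, $0<\varepsilon\le1$, of positive tensors and an equator whose index tends to infinity as $\varepsilon\to0$. Its nullity exceeds $n$ for infinitely many $\varepsilon$. For odd $n$ these metrics are, up to scale, Berger metrics.*

### 1.4 Generalisations

The proof of (1.2) is local, and so is the correspondence with Killing tensors in [4]. Hence (1.2) also holds for any metric with minimal hyperplanes on a convex domain $U\subset\mathbb R^n$, the integral being taken over the lines that meet $U$. Almost every line through a compact region of a hyperplane meets any given compact hypersurface with the same boundary. Such regions therefore minimise area in $U$. Thus, for Riemannian metrics, Busemann's condition is equivalent to its first order version.

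For $n\ge4$ we do not prove that *every* isometry of $(S^n,g_R)$ commutes with the antipodal map. The classification does not need this.

### 1.5 Structure of the article

Section 2 contains the linear algebra. In Section 3 we prove the Crofton formula and Theorem 1.8, and apply them to homogeneous metrics. Section 4 gives the classification. Theorems 1.10 and 1.11 are proved in Sections 5 and 6.

## 2 Properties of positive curvature tensors

Integrals with respect to $dx$ or $dv$ over a round sphere refer to the invariant probability measure. We write $S_x$ for the unit sphere of $(T_xS^n,g_0)$ and use $g_0$ to regard $K_x$ as an endomorphism.

### 2.1 Area and volume elements

**Lemma 2.1.** *Let $\rho=D^{-1/(2(n-1))}$. Then*
$$d\mathrm{vol}_{g_R}=\rho^{n+1}d\mathrm{vol}_{g_0},\qquad \rho(x)^{n-1}=\int_{S_x}\sec_R(x\wedge v)^{-\frac n2}\,dv. \tag{2.1}$$
*For $\nu\in S_x$, the ratio of the area elements of $g_R$ and $g_0$ on $\nu^\perp\subset T_xS^n$ is*
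$$\frac1{c_n}\int_{S_x}|\langle\nu,v\rangle|\,\sec_R(x\wedge v)^{-\frac{n+1}2}\,dv,\qquad\text{where } c_n=\int_{S_x}|\langle\nu,v\rangle|\,dv. \tag{2.2}$$

*Proof.* By (1.1) we have $\det g_R=D^{-(n+1)/(n-1)}$, which gives the volume element. The restriction of $K$ to $\nu^\perp$ has determinant $D\langle K^{-1}\nu,\nu\rangle$. Hence the ratio of the area elements is $D^{-1/2}|K^{-1/2}\nu|$.

If $\phi$ is continuous and homogeneous of degree $-n$ on $T_xS^n\setminus\{0\}$ and $B$ is invertible, then
$$\int_{S_x}\phi(Bv)\,dv=|\det B|^{-1}\int_{S_x}\phi(v)\,dv,$$
because $v\mapsto Bv/|Bv|$ has Jacobian $|\det B|\,|Bv|^{-n}$. Take $B=K^{1/2}$, so that $|Bv|^2=\sec_R(x\wedge v)$ and $\det B=D^{1/2}$. The choice $\phi(u)=|u|^{-n}$ gives the second formula in (2.1). The choice $\phi(u)=|\langle B^{-1}\nu,u\rangle|\,|u|^{-n-1}$ shows that (2.2) equals $D^{-1/2}|B^{-1}\nu|$. ∎

### 2.2 A normal form

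An algebraic curvature tensor is *Einstein* if its Ricci contraction is a multiple of the scalar product of $V$. By the Ricci decomposition, the positive Einstein tensors are the tensors $\lambda(R_0+W)$ with $\lambda>0$ and $W\in\mathcal W$. The set $\mathcal W$ is bounded because $\sec_W$ has mean zero, and so takes negative values unless $W=0$.

The following proof is an instance of the convexity argument of Kempf and Ness [19].

**Proposition 2.2** (Einstein normal form). *For every positive $R$ there is $T\in\mathrm{SL}(V)$ such that $T^*R$ is Einstein. If $R$ and $T^*R$ are both positive and Einstein, with $|\det T|=1$, then $T\in\mathrm O(V)$.*

*Proof.* Let $S\ne0$ be symmetric and trace free, with orthonormal eigenbasis $e_i$ and eigenvalues $s_i$. Then
$$\operatorname{scal}\bigl((e^{tS})^*R\bigr)=\sum_{i\ne j}e^{2t(s_i+s_j)}\sec_R(e_i\wedge e_j). \tag{2.3}$$
The numbers $s_i+s_j$ have mean zero, and they do not all vanish because $\dim V\ge3$. Hence (2.3) is strictly convex in $t$. By compactness, $\max_{i\ne j}(s_i+s_j)\ge c|S|$ for a constant $c>0$.

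Using the polar decomposition $T=e^SO$, we see that $T\mapsto\operatorname{scal}(T^*R)$ is proper on $\mathrm{SL}(V)$, so it has a minimum. The derivative of (2.3) at $t=0$ is $4\operatorname{tr}(S\operatorname{Ric}_R)$. The critical points are therefore exactly those $T$ for which $T^*R$ is Einstein. This proves existence.

If $R$ and $(e^SO)^*R$ are both Einstein, then (2.3) is critical at $t=0$ and at $t=1$. Strict convexity forces $S=0$. ∎

## 3 The Crofton formula

### 3.1 Proof of the formula

Let $\nu$ be the $g_0$-unit normal of $\Sigma$, defined almost everywhere up to sign. Consider the map $(x,v)\mapsto x\wedge v$ on $\{x\in\Sigma,\ v\in S_x\}$. Its Jacobian is a constant multiple of $|\langle\nu,v\rangle|$; this is the usual expression for the invariant measure on geodesics [23]. A plane $\sigma$ has $2\,\#(\Sigma\cap\sigma)$ preimages. For continuous $\phi\ge0$ the area formula thus gives
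$$\frac\omega2\int_{\mathrm{Gr}}\#(\Sigma\cap\sigma)\,\phi(\sigma)\,d\sigma=\int_\Sigma\frac1{c_n}\int_{S_x}|\langle\nu,v\rangle|\,\phi(x\wedge v)\,dv\;d\mathrm{area}_{g_0}(x).$$
The constant is found by taking $\phi=1$ and an equator for $\Sigma$.

For $\phi=\sec_R^{-(n+1)/2}$, the right hand side is $\operatorname{area}_{g_R}(\Sigma)$ by (2.2). Almost every great circle meets a given equator twice, which gives the value of $A(R)$. This proves Theorem 1.7. ∎

### 3.2 Minimal implies minimising

We prove Theorem 1.8. Let $Z$ be a rectifiable cycle of finite area in the non-zero class, and let $\Sigma\subset S^n$ be its preimage.

The sum of $Z$ and a hyperplane bounds a set of finite perimeter in $\mathbb{RP}^n$. Let $\Omega$ be the symmetric difference of the preimage of this set and a hemisphere bounded by the corresponding equator. Up to null sets, $\Sigma$ is the reduced boundary of $\Omega$, and $-\Omega$ is the complement of $\Omega$.

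We apply the slicing theorem for functions of bounded variation [2, Section 3.11] in affine charts. On almost every great circle, the characteristic function of $\Omega$ has bounded variation and jumps exactly at the points of $\Sigma$. It takes different values at antipodal points, so it jumps at least twice. (For a smooth hypersurface $Z$, this just says that a transversal line meets $Z$.) By Theorem 1.7,
$$\operatorname{area}_{g_R}(\Sigma)-A(R)=\frac\omega2\int_{\mathrm{Gr}}\bigl(\#(\Sigma\cap\sigma)-2\bigr)\sec_R(\sigma)^{-\frac{n+1}2}d\sigma\ge0 .$$
Since $\Sigma$ has twice the area of $Z$, this is the asserted inequality.

If equality holds, then $\#(\Sigma\cap\sigma)=2$ almost everywhere. Formula (1.2) for $R_0$ then gives $\operatorname{area}_{g_0}(\Sigma)=\omega$. So $\Omega$ has the round volume and the round perimeter of a hemisphere. Among sets of finite perimeter, equality in the spherical isoperimetric inequality holds only for caps (see [8]). Hence $\Omega$ is a hemisphere and $Z$ is a hyperplane. ∎

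### 3.3 Homogeneous metrics

Let $\operatorname{sys}(g)$ be the least area of a cycle in the non-zero class of $H_{n-1}(\mathbb{RP}^n;\mathbb Z_2)$. By Theorem 1.8, $\operatorname{sys}(g_R)=A(R)/2$.

The homogeneous metrics on spheres are listed in [27]. Up to isometry, each is invariant under a transitive compact subgroup of $\mathrm O(V)$ and is a linear combination of the following tensors:

- the metric $g_0$;
- symmetric products of Killing one-forms of $g_0$;
- for $n=15$, the tensor $K$ defined by the curvature tensor of the Cayley plane.

Such a metric is a Killing tensor of $g_0$ with constant determinant, and so has the form $g_R$.

For example, multiply lengths along the $d$-dimensional fibres of a Hopf fibration by $r$, where $d\in\{1,3,7\}$. Then $K=r^{-4d/(n+1)}g$. The squared length of the vertical part of $v\in S_x$ has the beta distribution with parameters $d/2$ and $(n-d)/2$. Therefore
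$$\operatorname{sys}(g)=\frac\omega2\,r^{2d}\,{}_2F_1\Bigl(\tfrac{n+1}2,\tfrac d2;\tfrac n2;1-r^2\Bigr). \tag{3.1}$$

The classical averaging argument now extends the conformal inequality of [5] to all dimensions.

**Corollary 3.1.** *Up to scale, every homogeneous metric on $\mathbb{RP}^n$ is the unique maximiser of $\operatorname{sys}^n/\operatorname{vol}^{n-1}$ in its conformal class.*

*Proof.* Let $g$ be homogeneous and $u>0$. Average the $u^2g$-area of the translates of a hyperplane over a transitive compact group of isometries of $g$. Since a hyperplane has $g$-area $\operatorname{sys}(g)$, we get
$$\frac{\operatorname{sys}(u^2g)}{\operatorname{sys}(g)}\le\frac1{\operatorname{vol}(g)}\int u^{n-1}d\mathrm{vol}_g\le\left(\frac{\operatorname{vol}(u^2g)}{\operatorname{vol}(g)}\right)^{\frac{n-1}n}.$$
The second step is Hölder's inequality, which is strict unless $u$ is constant. ∎

## 4 The classification

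We denote the antipodal map by $a$.

### 4.1 Isometries commuting with the antipodal map

**Proposition 4.1.** *Every isometry $F\colon(S^n,g_R)\to(S^n,g_{R'})$ with $Fa=aF$ has the form $\varphi_T$.*

*Proof.* The map $F$ descends to an isometry of projective spaces. This isometry and its inverse send area minimisers in the non-zero homology class to area minimisers. By Theorem 1.8 they send hyperplanes to hyperplanes, and hence lines to lines. By the fundamental theorem of projective geometry, the isometry is induced by some $T\in\mathrm{GL}(V)$. Its two lifts to $S^n$ are $\varphi_{\pm T}$. ∎

### 4.2 Free involutions

To deal with arbitrary isometries we use Borel's formula [9, Chapter XIII]. If $\mathbb Z_2\times\mathbb Z_2$ acts smoothly on $S^n$, then the fixed sets of the group and of its three subgroups of order two are homology spheres modulo two. Their dimensions $d$ and $d_1,d_2,d_3$, with $-1$ for the empty set, satisfy
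$$n-d=\sum_{i=1}^3(d_i-d). \tag{4.1}$$

**Lemma 4.2.** *Let $G$ be the isometry group of an $a$-invariant metric on $S^n$. Every fixed point free involution $b\in G$ is conjugate to $a$ in $G$. Moreover, $a$ commutes with the identity component of $G$.*

*Proof.* We first claim that there is no element $z\in G$ of order two which commutes with $a$ and for which $az$ has no fixed point. Otherwise $z\ne a$, and for the group $\{1,a,az,z\}$ we have $d=d_1=d_2=-1$. By (4.1) the fixed set of $z$ has dimension $n$, so $z=1$. This proves the claim.

Let $C$ be the closure of the group generated by $ab$. It is a compact abelian Lie group, and conjugation by $a$ or by $b$ acts on it as inversion. Its squares form a closed subgroup, so every element of $C$ has the form $c^2$ or $abc^2$ with $c\in C$. Since
$$ac^2=c^{-1}ac,\qquad a(abc^2)=c^{-1}bc,$$
no element of $aC$ has a fixed point. An element of order two in $C$ would commute with $a$, so by the claim there is none. Thus $C$ is finite of odd order. Consequently $ab=c^2$ for some $c\in C$, and $b=c^{-1}ac$.

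If $a$ did not commute with the identity component, there would be $Y\ne0$ in the Lie algebra of $G$ with $\operatorname{Ad}_aY=-Y$. The closure of $\exp(\mathbb RY)$ is a non-trivial torus inverted by $a$. It contains an element $z=c^2$ of order two, and $az=c^{-1}ac$ has no fixed point. This contradicts the claim. ∎

**Corollary 4.3.** *If $g_R$ and $g_{R'}$ are isometric, then $g_R=\varphi_T^*g_{R'}$ for some $T\in\mathrm{GL}(V)$.*

*Proof.* Let $F$ be an isometry from $g_R$ to $g_{R'}$. Then $F^{-1}aF$ is a fixed point free involutive isometry of $g_R$. By Lemma 4.2 it equals $sas^{-1}$ for an isometry $s$ of $g_R$. Hence $Fs$ commutes with $a$, and Proposition 4.1 applies to $Fs$. ∎

### 4.3 The moduli space

We can now prove Theorem 1.9. By (1.1),
$$g_{\lambda R}=\lambda^{-\frac{n+1}{n-1}}g_R\qquad\text{for }\lambda>0.$$
Part 1 therefore follows from Theorem 1.2 and Proposition 2.2.

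Suppose that $g_{R_0+W}$ and $g_{R_0+W'}$ are isometric up to scale. Corollary 4.3 and Theorem 1.2 give
$$T^*(R_0+W')=\lambda(R_0+W)$$
with $|\det T|=1$ and $\lambda>0$. By Proposition 2.2, $T$ is orthogonal. Comparing scalar and Weyl parts gives $\lambda=1$ and $T^*W'=W$. The converse is clear, so part 2 holds.

By Proposition 4.1, an isometry of $g_{R_0+W}$ commuting with $a$ is some $\varphi_T$ with $|\det T|=1$. The preceding argument shows that $T$ is orthogonal and fixes $W$. Conversely, every such $T$ is an isometry. The last statement of part 3 is contained in Lemma 4.2. ∎

### 4.4 The three-sphere

For $n=3$ we use the Hodge decomposition of curvature tensors [25], as Schöbel does for Killing tensors on $S^3$ [24, Section 2]. A Weyl tensor is a pair $(W_+,W_-)$ of symmetric trace free endomorphisms of $\Lambda^2_\pm V$. The group $\mathrm{SO}(V)$ conjugates them independently through $\mathrm{SO}(3)\times\mathrm{SO}(3)$, and a reflection exchanges them.

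An $\mathrm{SO}(V)$-orbit is thus determined by the eigenvalues $w_1^\pm\le w_2^\pm\le w_3^\pm$, or equivalently by the gaps $p^\pm=w_2^\pm-w_1^\pm$ and $q^\pm=w_3^\pm-w_2^\pm$. The unit decomposable bivectors are the sums $(\alpha_++\alpha_-)/\sqrt2$ with unit vectors $\alpha_\pm\in\Lambda^2_\pm V$. Hence $\min\sec_W=(w_1^++w_1^-)/2$, where $w_1^\pm=-(2p^\pm+q^\pm)/3$.

**Corollary 4.4.** *The homothety classes of metrics with minimal equators on $S^3$ are parametrised by*
$$p^\pm,q^\pm\ge0,\qquad 2p^++q^++2p^-+q^-<6,$$
*modulo the exchange of $(p^+,q^+)$ and $(p^-,q^-)$.*

## 5 Area and volume

For a positive continuous function $\rho$ on $S^n$, let $m(\sigma)$ be the mean of $\rho^2$ over the circle $\sigma\cap S^n$. The inequality of Busemann–Straus [12] and Grinberg [17] for planar sections states that
$$\int_{\mathrm{Gr}}m(\sigma)^{n+1}d\sigma\le\left(\int_{S^n}\rho^{n+1}dx\right)^2. \tag{5.1}$$
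Equality holds exactly when $\rho$ is the radial function of an ellipsoid centred at the origin. For star bodies that need not be convex, including the equality case, see [15].

*Proof of Theorem 1.10.* Take $\rho$ from Lemma 2.1 and put $\mathcal V=\operatorname{vol}(g_R)/\operatorname{vol}(g_0)$ and $\mathcal A=A(R)/\omega$. By (2.1),
$$\mathcal V=\int_{S^n}\rho^{n+1}dx=\int_{S^n}\rho(x)^2\int_{S_x}\sec_R(x\wedge v)^{-\frac n2}\,dv\,dx=\int_{\mathrm{Gr}}m\,\sec_R^{-\frac n2}\,d\sigma .$$
In the last step we integrated over the pairs $(x,\sigma)$ with $x\in\sigma$ in the opposite order. Hölder's inequality, Theorem 1.7 and (5.1) give
$$\mathcal V^{\,n+1}\le\left(\int_{\mathrm{Gr}}\sec_R^{-\frac{n+1}2}d\sigma\right)^{n}\int_{\mathrm{Gr}}m^{n+1}d\sigma\le\mathcal A^n\,\mathcal V^2 .$$
This is the inequality.

Suppose that equality holds. Then $\rho(x)=|Tx|^{-1}$ for some $T\in\mathrm{GL}(V)$, so $m(x\wedge v)=|Tx\wedge Tv|^{-1}$ for orthonormal $x,v$. Equality in Hölder's inequality says that $\sec_R$ is a constant multiple of $m^{-2}=\sec_{T^*R_0}$. Thus $R$ is a multiple of $T^*R_0$, and $g_R$ has constant curvature by Theorem 1.2.

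Conversely, if $g_R$ has constant curvature, then it is a multiple of some $\varphi_T^*g_0$ by Corollary 4.3, and equality holds. ∎

**Remark 5.1.** There is no general inequality in the opposite direction, as is already seen on Berger three-spheres [5]. For $n=3$, $d=1$ and $r\to0$ in (3.1), we have $\mathcal A\to\frac12$ and $\mathcal V\to0$.

## 6 The Morse index

### 6.1 The second variation

Fix a unit vector $e\in V$ and put $H=e^\perp$ and $E=S^n\cap H$. For $f\in C^\infty(E)$ let
$$\Sigma_f=\left\{\frac{y+f(y)e}{|y+f(y)e|}\colon y\in E\right\}.$$
The variation $\Sigma_{tf}$ has velocity $fe$, whose $g_R$-normal component is $f$ times a fixed positive function. The index and nullity of $E$ are therefore those of the quadratic form
$$Q(f)=\frac{d^2}{dt^2}\Big|_{t=0}\operatorname{area}_{g_R}(\Sigma_{tf}).$$

Let $\mathrm{Gr}(H)$ be the Grassmannian of planes $\tau\subset H$, with invariant probability measure $d\tau$. We write $f_\tau(\theta)$ for the restriction of $f$ to the circle $\tau\cap E$, parametrised by $g_0$-arc length.

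**Proposition 6.1** (second variation). *We have*
$$Q(f)=\frac{(n-1)\,\omega}{2\pi}\int_{\mathrm{Gr}(H)}\sec_R(\tau)^{-\frac{n+1}2}\int_0^{2\pi}\bigl((f_\tau')^2-f_\tau^2\bigr)\,d\theta\,d\tau. \tag{6.1}$$

*Proof.* A plane $\sigma$ that does not contain $e$ is a graph $\{y+\langle\lambda,y\rangle e\colon y\in\tau\}$ with $\tau\in\mathrm{Gr}(H)$ and $\lambda\in\tau$. The projection of $e$ to $\sigma$ has squared length $|\lambda|^2/(1+|\lambda|^2)$. Under $d\sigma$ this quantity has the beta distribution with parameters $1$ and $(n-1)/2$. Together with $\mathrm O(H)$-invariance this gives
$$d\sigma=\frac{n-1}{2\pi}\,(1+|\lambda|^2)^{-\frac{n+1}2}\,d\lambda\,d\tau,$$
where $d\lambda$ is Lebesgue measure on $\tau$. Put
$$w(\tau,\lambda)=\bigl((1+|\lambda|^2)\sec_R(\sigma)\bigr)^{-\frac{n+1}2}.$$

Let $N(\tau,\lambda)$ be the number of solutions $y\in\tau\cap E$ of $f(y)=\langle\lambda,y\rangle$. Then $\#(\Sigma_{tf}\cap\sigma)=N(\tau,\lambda/t)$ for $t\ne0$. After rescaling $\lambda$, Theorem 1.7 becomes
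$$\operatorname{area}_{g_R}(\Sigma_{tf})-A(R)=t^2\,\frac{(n-1)\,\omega}{4\pi}\int_{\mathrm{Gr}(H)}\int_\tau\bigl(N(\tau,\lambda)-2\bigr)\,w(\tau,t\lambda)\,d\lambda\,d\tau. \tag{6.2}$$

Choose $L>0$ with $L^2>\max(f^2+|\nabla f|^2)$, and let $y(\theta)$ parametrise $\tau\cap E$. We claim that $N=2$ for $|\lambda|\ge L$. At each solution we have $|\langle\lambda,y'\rangle|=\sqrt{|\lambda|^2-f_\tau^2}>|f_\tau'|$. Consider one of the two half circles on which $\langle\lambda,y\rangle$ is monotone. There the function $\langle\lambda,y\rangle-f_\tau$ has opposite signs at the endpoints, and its derivative has the same sign at all zeros. So it has exactly one zero, which proves the claim.

Next, $N(\tau,\lambda)$ is the number of preimages of $\lambda$ under the map $(\theta,s)\mapsto f_\tau(\theta)y(\theta)+sy'(\theta)$, whose Jacobian is $|s-f_\tau'|$. Therefore
$$\int_{|\lambda|\le L}N\,d\lambda=\int_0^{2\pi}\!\!\int_{s^2\le L^2-f_\tau^2}|s-f_\tau'|\,ds\,d\theta=2\pi L^2+\int_0^{2\pi}\bigl((f_\tau')^2-f_\tau^2\bigr)d\theta .$$
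Thus $N-2$ is integrable and supported in $|\lambda|\le L$, and its integral over $\tau$ is the inner integral in (6.1). On this support $w(\tau,t\lambda)\to\sec_R(\tau)^{-(n+1)/2}$ uniformly as $t\to0$. Dividing (6.2) by $t^2/2$ and letting $t\to0$ gives (6.1). ∎

### 6.2 Pinched tensors

We prove part 1 of Theorem 1.11. By (6.1), even and odd functions are orthogonal with respect to $Q$.

For odd $f$, Wirtinger's inequality gives $Q(f)\ge0$. Equality holds exactly when $f$ is linear on every great circle, that is, when $f$ is linear. So for every positive $R$, the odd functions contribute index zero and nullity $n$.

Let $w_-$ and $w_+$ be the minimum and maximum of $\sec_R^{-(n+1)/2}$. If $f\ne0$ is even with mean zero on the round sphere $E$, then $\int_E|\nabla f|^2\ge2n\int_Ef^2$. By (6.1) and the pinching assumption,
$$Q(f)\ge w_-\int_E|\nabla f|^2-(n-1)\,w_+\int_Ef^2>0 .$$
Since $Q(1)<0$, the even functions contribute index one and nullity zero. ∎

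### 6.3 Equators of large index

We prove part 2. For $n\ge4$ write $V=\mathbb C^k\oplus\mathbb R^j$ with $j\in\{1,2\}$, so that $k\ge2$. Let $\eta$ be the Kähler form of $\mathbb C^k$, to which we add the area form of $\mathbb R^2$ if $j=2$. Projecting $\eta\otimes\eta$ to the algebraic curvature tensors does not change its values on planes. Hence there is a positive tensor $R_\varepsilon$ with
$$\sec_{R_\varepsilon}(\sigma)=1-(1-\varepsilon)\,\eta(\sigma)^2,\qquad 0<\varepsilon\le1 .$$
For $\varepsilon=1$ the metric is round. For odd $n$ it is a multiple of the Berger metric with $r=\sqrt\varepsilon$.

Take $e\in\mathbb R^j$. The planes $\tau\subset H$ with $\eta(\tau)^2=1$ are the complex lines of $\mathbb C^k$. They form a submanifold $P=\mathbb{CP}^{k-1}$ of $\mathrm{Gr}(H)$, of codimension
$$2(n-2)-(2k-2)=n+j-3\le n-1 .$$

On $\mathrm{Gr}(H)$ we have $\sec_{R_\varepsilon}\le\varepsilon+C\operatorname{dist}(\cdot,P)^2$, and $\operatorname{dist}(\cdot,P)^{-(n+1)}$ is not integrable. So the total mass $M_\varepsilon$ of the measure $\sec_{R_\varepsilon}^{-(n+1)/2}d\tau$ tends to infinity as $\varepsilon\to0$. Its density stays bounded outside any neighbourhood of $P$, and it is $\mathrm U(k)$-invariant. After division by $M_\varepsilon$, it therefore converges weakly to the invariant probability measure $\mu$ on $P$.

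Since $k\ge2$, we can choose a subspace $\mathcal F\subset C^\infty(P)$ of any finite dimension. Pull each $h\in\mathcal F$ back to $S^{2k-1}\subset E$ by the Hopf map, and extend it to a smooth function $f_h$ on $E$, linearly in $h$. For $\tau\in P$, the function $f_h$ has the constant value $h(\tau)$ on $\tau\cap E$. By (6.1),
$$\lim_{\varepsilon\to0}\frac{Q_\varepsilon(f_h)}{M_\varepsilon}=-(n-1)\,\omega\int_Ph^2\,d\mu .$$
The limit is negative definite on $\mathcal F$. Hence the index of $E$ is at least $\dim\mathcal F$ for all small $\varepsilon$, and it tends to infinity.

Finally, the eigenvalues of the Jacobi operator depend continuously on $\varepsilon$, and the odd part has index zero by Section 6.2. An even eigenvalue must therefore vanish for some $\varepsilon$ in every interval $(0,\varepsilon_0)$. For these values the nullity exceeds $n$. ∎
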